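\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate,hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Laz}{\mathbf{L}}
\newcommand{\LO}{\mathrm{L}\Omega}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\LCH}{\mathrm{LCH}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
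\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title{On Chow rings in derived algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a quasi-projective scheme, possibly singular or derived, over a field of characteristic $0$. We prove that the derived algebraic cobordism ring of $X$ is the colimit of the Levine--Morel cobordism rings of the smooth varieties to which $X$ maps. In particular, Annala's derived Chow ring agrees integrally with the Chow ring defined by Fulton in 1975, which answers a question of Annala. Along the way we show that every quasi-smooth closed subscheme of $X$ is the pullback of a smooth subvariety of a smooth variety. The known derived schemes without line bundles show that quasi-projectivity of the truncation would not suffice.
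\end{abstract}

\tableofcontents

\section{Introduction}

Every vector bundle on a quasi-projective scheme $X$ is pulled back from a smooth variety. Guided by this, Fulton \cite[\S 3]{Fu} defined a Chow ring for singular $X$ by
\[
\LCH^*(X) := \colim_{X \to Y} \CH^*(Y),
\]
where $Y$ ranges over smooth quasi-projective varieties. Statements about smooth varieties pass easily to this ring. Its definition, however, provides no pushforwards, and does not even assign a class to a local complete intersection subscheme.

Derived algebraic geometry gives a second candidate. Building on \cite{LM} and \cite{LS}, Annala \cite{An1} defined a cobordism ring $\Omega^*(X)$ whose cycles are the projective quasi-smooth morphisms $V \to X$, and a Chow ring $\CH^*(X) := \Zb \otimes_\Laz \Omega^*(X)$, where $\Laz$ is the Lazard ring. These rings have pushforwards and Chern classes, they recover $K^0(X)$, and they satisfy Riemann--Roch. Here the difficulty is the opposite one: the groups are hard to compute. It is shown in \cite{An1} that the natural map $\LCH^*(X) \to \CH^*(X)$ is an isomorphism with rational coefficients for classical $X$, and the integral case is left there as a question.

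One cannot take for granted that smooth varieties see much of a derived scheme. The derived schemes of \cite{An2} have smooth projective truncations and no nontrivial line bundles, so all their maps to quasi-projective varieties are constant on points. We show that a single ample line bundle changes the picture completely. Write $\LO^*(X) := \colim_{X \to Y} \Omega^*(Y)$.

\begin{thmA}
Let $X$ be a quasi-projective derived scheme over a field of characteristic $0$. Then the natural maps
\[
\LO^*(X) \to \Omega^*(X) \qquad \text{and} \qquad \LCH^*(X) \to \CH^*(X)
\]
are isomorphisms of graded rings.
\end{thmA}

Each ring thereby inherits the good properties of the other. Fulton's ring has pushforwards along projective local complete intersection morphisms. The derived Chow ring satisfies $\CH^1(X) \cong \Pic(X)$ and vanishes outside the degrees $0, \dots, \dim X$. Every cohomology operation on the cobordism of smooth varieties extends uniquely to singular and derived ones. Annala and Shin \cite{AS} found motivic cohomology classes on singular varieties that do not come from cobordism, and Theorem A identifies the classes that do: they are the ones pulled back from smooth varieties.

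To prove the theorem we construct pushforwards on $\LO^*$. There are two cases to treat:
\begin{itemize}
\item quasi-smooth closed immersions;
\item projections $\Pb^N \times X \to X$.
\end{itemize}
The first rests on the following result, which applies in particular to regular immersions of classical singular varieties.

\begin{thmB}
Let $W$ be a quasi-projective derived scheme over a field of characteristic $0$. Every quasi-smooth closed immersion $V \hookrightarrow W$ is the derived pullback of a closed immersion of smooth quasi-projective varieties.
\end{thmB}

The second case cannot be handled in the same way. A map $\Pb^1 \times X \to Y$ is a family of rational curves in $Y$, and the deformations of such curves may be obstructed. We instead move a cobordism class until it meets each curve in finitely many points, and deform the map only near those points.

For affine $W$, statements like Theorem B follow from Mathew's criterion for left Kan extension from smooth algebras \cite[Appendix A]{EHKSY}. That criterion uses henselization, whereas our argument is global and uses resolutions in the spirit of \cite{CK}. Our moving lemma is a variant of Chow's, made uniform in families as in \cite{FL}. The reduction of cobordism relations to divisors of rational functions follows \cite{Le}. The way the two kinds of pushforward are combined is standard, see \cite{Pa}. For recent work on the cobordism of local rings by a different method, see \cite[\S 2]{JS}.

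Theorem B is proved in Section \ref{Deformation}, projective bundles are treated in Section \ref{Trace}, and Theorem A is proved in Section \ref{Comparison}. Section \ref{Consequences} contains the consequences and returns to the examples of \cite{An2}.

\subsection*{Conventions}

The ground field $k$ has characteristic $0$. Schemes, fibre products and operations on sheaves are derived unless they are called classical. We write $tX$ for the truncation of $X$, and $\tau_{\leq m}X$ for the scheme with structure sheaf $\tau_{\leq m}\Oc_X$. The symbol $[n]$ denotes $n$-fold suspension, which is opposite to the convention of \cite{An2}.

A \emph{quasi-projective} scheme is a Noetherian derived $k$-scheme of finite type with an ample line bundle. Such a scheme admits a locally closed immersion into some $\Pb^N$ \cite{An4}. A \emph{smooth variety} is a smooth quasi-projective scheme.

The colimits above are taken over homotopy classes of maps $X \to Y$. The indexing category has finite products. Hence the colimits are the same in sets, groups and rings, and any finitely many elements come from a single $Y$.

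We use the following facts from \cite{An1}. The rings $\Omega^*(X)$ have pullbacks along all maps. They have functorial pushforwards along projective quasi-smooth maps $f: V \to X$, which satisfy base change, the projection formula, and $f_*(1) = [V \to X]$. On smooth varieties this structure is that of Levine--Morel, and $\CH^*$ is the usual Chow ring. The defining relations of $\Omega^*(X)$ are recalled in Section \ref{Comparison}.

\section{Deformation theory}\label{Deformation}

\subsection{Background}

We will use two standard facts.
\begin{enumerate}[(F1)]
\item Let $\Lc$ be ample on $T$, let $\Kc$ be a quasi-coherent complex, and let $\pi_i \Kc \to \Gc$ be a surjection onto a coherent sheaf. Then some map $E[i] \to \Kc$ induces a surjection onto $\Gc$, where $E$ is a finite sum of line bundles $\Lc^{-a}$ and the $a$ may be taken arbitrarily large. Indeed, sections over an affine open $T_s$ extend after multiplication by a power of $s$ \cite[\S 2.1]{An4}.
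\item If a map of connective rings is an isomorphism on $\pi_0$, then its cofibre is $n$-connective if and only if its cotangent complex is \cite[Corollary 7.4.3.2]{HA}.
\end{enumerate}

A morphism of space-valued functors on quasi-projective schemes is \emph{formally smooth} if it has the lifting property for square-zero extensions of affine schemes by connective modules. It is \emph{$m$-smooth} if this holds whenever both affine schemes are $m$-truncated. We call it \emph{linear} if its base change to any quasi-projective scheme is either the functor $\mathbf{V}(\Pc)$ of sections of an almost perfect complex $\Pc$, or the functor of nullhomotopies of a given section of such a complex.

\begin{lem}\label{Charts}
Let $\Xc \to T$ be a finite composite of linear morphisms, with $T$ quasi-projective. Every map $W \to \Xc$ from a quasi-projective scheme factors through a formally smooth morphism $T_1 \to \Xc$ with $T_1$ quasi-projective.
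\end{lem}
\begin{proof}
By induction it is enough to treat one linear morphism. The nullhomotopies of $\sigma: \Oc \to \Pc$ form the fibre of $\mathbf{V}(\mathrm{fib}\,\sigma) \to \Ab^1_T$ over the section $1$. So we may assume that $\Xc = \mathbf{V}(\Pc)$.

Choose a closed immersion of $W$ into an open $U \subset \Pb^N$ and replace $T$ by $T \times U$. Then $f: W \to T$ is a closed immersion, so $f_*\Oc_W$ is connective. If $\Pc' \to \Pc$ has connective fibre, then $\mathbf{V}(\Pc') \to \mathbf{V}(\Pc)$ is formally smooth. We may therefore replace $\Pc$ by $\Pc'$ whenever the given section of $f^*\Pc$ lifts.

By (F1) there is a perfect $\Pc' \to \Pc$ whose fibre is $(\dim W)$-connective, and the section lifts to it by Grothendieck vanishing. So assume that $\Pc$ is perfect, and regard the section as a map $s: \Pc^\vee \to f_*\Oc_W$.

Suppose that the lowest homotopy sheaf of $\Pc^\vee$ lies in degree $-j < 0$. Since $f_*\Oc_W$ is connective, $\pi_{-j}\mathrm{fib}(s) \to \pi_{-j}\Pc^\vee$ is surjective. Choose $E[-j] \to \mathrm{fib}(s)$ surjecting onto $\pi_{-j}\Pc^\vee$, and let $\Pc'^\vee$ be the cofibre of $E[-j] \to \Pc^\vee$. This complex is $(1-j)$-connective, and $s$ factors through it. The fibre of $\Pc' \to \Pc$ is $E^\vee[j-1]$, which is connective. After finitely many such steps $\Pc^\vee$ is connective, and then $\mathbf{V}(\Pc) = \Spec \Sym \Pc^\vee$ is quasi-projective.
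\end{proof}

\begin{lem}\label{SmoothTruncation}
Let $T$ be quasi-projective and $m$-smooth over $k$, where $m \geq 1$. Then $\tau_{\leq m-1}T$ equals $tT$ and is smooth.
\end{lem}
\begin{proof}
Let $\kappa$ be the residue field of a closed point. For $1 \leq i \leq m$, the ring map $\kappa \to \kappa \oplus \kappa[i]$ is a square-zero extension by $\kappa[i-1]$. The lifting property for it says that every derivation $\Oc_T \to \kappa[i]$ is trivial. Thus $\Tor_i(\Lb_T, \kappa) = 0$ for $1 \leq i \leq m$.

Choose functions whose differentials form a basis of $\Tor_0(\Lb_T, \kappa)$. Near the point, they define a map $T \to \Ab^r$ whose cotangent complex is $(m+1)$-connective. Hence $tT \to \Ab^r$ is \'etale, and $T \to \Ab^r$ lifts to a retraction $T \to tT$. By (F2), this retraction is an isomorphism on $\pi_i$ for $i \leq m-1$.
\end{proof}

\subsection{Smooth models of quasi-smooth subschemes}

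We need a version of Theorem B that carries along a map out of $V$ and includes a uniqueness statement. Fix a classical quasi-projective scheme $D$, possibly singular. Let $S_D(T)$ be the space of quasi-smooth closed immersions $V \to D \times T$ for which $V \to T$ is a closed immersion. If $D$ is smooth, this is the space of quasi-smooth closed subschemes $V \subset T$ equipped with a map to $D$.

A \emph{model} of $V \in S_D(W)$ consists of a smooth variety $Y$, a map $f: W \to Y$, and an element $V_Y \in S_D(Y)$ with $f^*V_Y \simeq V$. A \emph{morphism} of models is a map $u: Y_1 \to Y_2$ such that $uf_1 \simeq f_2$ and $u^*V_{Y_2} \simeq V_{Y_1}$.

\begin{thm}\label{Models}
Let $W$ be quasi-projective. Every $V \in S_D(W)$ has a model, and any two models are connected by a zigzag of morphisms. If $D = \Spec k$, there is a model with $V_Y$ smooth.
\end{thm}

\begin{proof}
Embed $D$ as an open subscheme of a classical projective scheme $P$. We regard points of $S_D(T)$ as sheaves of algebras on $P \times T$, and write $\pr: P \times T \to T$ for the projection.

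\emph{Step 1: reduction to truncated $W$.}
Let $V \in S_D(T)$ have normal bundle $N$ in $D \times T$, and consider a square-zero extension of $T$ by $J$. The obstruction to lifting $V$ lies in $\pi_{-1}\Gamma(V; N \otimes J)$. When it vanishes, the lifts form a torsor under $\Omega^\infty\Gamma(V; N \otimes J)$. If $T$ is affine then so is $V$, and therefore $S_D$ is formally smooth over $k$.

Now apply this to the Postnikov tower of $W$, and put $d = \dim W$. For $r \geq d$ and $J = \pi_{r+1}(\Oc_W)[r+1]$, the spectrum $\Gamma(V; N \otimes J)$ is $(r+1-d)$-connective. Since $S_D(W) = \lim_r S_D(\tau_{\leq r}W)$, we get the first of the two bijections
\begin{equation}\label{Postnikov}
\pi_0 S_D(W) \cong \pi_0 S_D(\tau_{\leq d}W), \qquad \pi_0\mathrm{Map}(W,Y) \cong \pi_0\mathrm{Map}(\tau_{\leq d}W,Y).
\end{equation}
The second holds for smooth $Y$, by the same argument with the tangent bundle in place of $N$.

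We may thus assume that $W$ is $(m-1)$-truncated for some $m \geq 1$. Let $e$ bound the virtual codimension of $V$ in $D \times W$, and put $n = m+e$. Over an $m$-truncated base $T$, a Koszul algebra on at most $e$ functions on $P \times T$ is $n$-truncated.

\emph{Step 2: a parameter space of resolutions.}
Choose an immersion $W \to \Pb^M$ and a very ample $\Oc_P(1)$, and put $\Lc = \Oc_P(1) \boxtimes \Oc(1)$. Starting from $A_0 = \Oc_{P \times W}$, we construct algebras $A_j \to \Oc_V$ whose fibres $I_j$ are $j$-connective. Given $A_j$, use (F1) to choose $E_j[j] \to I_j$ surjective on $\pi_j$, and set
\[
A_{j+1} := A_j \otimes_{\Sym(E_j[j])} \Oc_{P \times W}.
\]
Here $E_j$ is a finite sum of line bundles $\Lc^{-a}$ with $a > 0$ and $H^{>0}(P; \Oc_P(a)) = 0$. We stop at $A_{n+2}$.

The $E_j$ are defined on $P \times \Pb^M$, so the construction makes sense in families. Let $\Tc(T)$ be the space whose points are a map $T \to \Pb^M$ and successive attaching maps $E_j[j] \to A_j$ on $P \times T$, for $0 \leq j \leq n+1$. The $j$th attaching map is a section of the almost perfect complex $\pr_*(E_j^\vee \otimes A_j)[-j]$. Hence $\Tc \to \Pb^M$ is a composite of linear morphisms. By Lemma \ref{Charts}, our point $W \to \Tc$ factors through a formally smooth $T \to \Tc$ with $T$ quasi-projective. Let $\Ac$ be the algebra $A_{n+2}$ on $P \times T$.

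\emph{Step 3: truncating the universal algebra.}
Let $T^\circ \subset T$ be the set of points $x$ such that the classical fibre of $\Spec \pi_0\Ac \to T$ over $x$ is either empty, or is a reduced $\kappa(x)$-point $v$ of $D$ at which
\[
\dim \Tor_1(\Lb_{\Ac/P \times T}, \kappa(v)) \leq e, \qquad \Tor_i(\Lb_{\Ac/P \times T}, \kappa(v)) = 0 \quad (2 \leq i \leq n+1).
\]
This set is open by semicontinuity and the properness of $P$. It contains the image of $W$, because $\Ac_W \to \Oc_V$ has $(n+3)$-connective cofibre.

Near such a point $v$, choose elements of $\pi_0\mathrm{fib}(\Oc \to \Ac)$ that map to a basis of the above $\Tor_1$. They define a Koszul algebra $K$ on at most $e$ functions, and a map $K \to \Ac$. Near $v$, this map is an isomorphism on $\pi_0$ and has $(n+2)$-connective cotangent complex. By (F2) its cofibre is $(n+2)$-connective.

Consequently, for every $m$-truncated $T'$ over $T^\circ$, the algebra $\tau_{\leq n}\Ac_{T'}$ is locally equal to $K_{T'}$. It is therefore a point of $S_D(T')$, and its formation commutes with base change between $m$-truncated schemes. We obtain a morphism
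\[
\Phi: T^\circ \to S_D
\]
of functors on $m$-truncated schemes. It sends $W \to T^\circ$ to $V$.

\emph{Step 4: $\Phi$ is $m$-smooth.}
Let $T' \to T''$ be a square-zero extension of $m$-truncated affine schemes. Suppose given $T' \to T^\circ$, and a lift $A'' \in S_D(T'')$ of $A' := \tau_{\leq n}\Ac_{T'}$. Write $A'_j$ for the stages of $\Ac_{T'}$, and $I'_j$ for the fibre of $A'_j \to A'$. For $j \leq n+1$ this fibre is $j$-connective.

We first lift the map to $\Pb^M$, and then lift the maps $A'_j \to A'$ one at a time to maps $A''_j \to A''$. At the $j$th stage we must lift a map $E_j[j] \to I'_j$. This is possible as soon as $\pr_*(E_j^\vee \otimes I'_j)$ is $j$-connective.

For $j \geq 1$ this holds because $I'_j$ is supported on $\Spec \pi_0 A'$, which is finite over $T'$. For $j = 0$ the complex is, up to line bundles from $T'$, a sum of fibres of maps
\[
H^0(P; \Oc_P(a)) \otimes \Oc_{T'} \to \pr_*\big(A' \otimes \Oc_P(a)\big).
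\]
These maps are surjective on $\pi_0$, since $\Oc_P(a)$ is globally generated and $\Spec \pi_0A'$ is a closed subscheme of $tT'$. So their fibres are connective.

We have lifted the point of $\Tc$ to $T''$. By Nakayama's lemma $A''_{n+2} \to A''$ has $(n+1)$-connective fibre, so $A'' \simeq \tau_{\leq n}A''_{n+2}$. Finally, the lift comes from $T^\circ$ because $T^\circ \to \Tc$ is formally smooth.

\emph{Step 5: existence.}
By Steps 1 and 4, $T^\circ$ is $m$-smooth over $k$. By Lemma \ref{SmoothTruncation}, $Y := \tau_{\leq m-1}T^\circ$ is a smooth variety. The map $W \to T^\circ$ factors through $Y$, and $\Phi$ provides $V_Y$. This is a model.

Suppose that $D = \Spec k$, and let $f_1, \dots, f_c$ be Koszul equations for $V_Y$ at a closed point $y$ of $V_Y$. By Step 1, the first order deformations of the fibre $V_y$ are classified by $\kappa(y)^c$. A tangent vector $\xi$ at $y$ induces the deformation $(df_i(\xi))_i$. By Step 4 all deformations occur. So the $df_i$ are independent, and $V_Y$ is smooth.

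\emph{Step 6: uniqueness.}
Let $(Y_1, V_1)$ be any model. After shrinking $Y_1$ around the image of $W$, we may assume that $V_1$ has virtual codimension at most $e$. Over $T^\circ \times Y_1$, consider the functor of algebra maps $\Ac \to \Oc_{V_1}$. Extending such a map from $A_j$ to $A_{j+1}$ amounts to choosing a nullhomotopy of a section of $\pr_*(E_j^\vee \otimes \Oc_{V_1})[-j]$. So this functor is a composite of linear morphisms.

Let $\Ic$ be its open subfunctor of maps with $(n+1)$-connective fibre. On $m$-truncated schemes we have $\Ic \simeq T^\circ \times_{S_D} Y_1$. By Step 4, $\Ic$ is $m$-smooth over $Y_1$, and hence over $k$. The two models give a map $W \to \Ic$. By Lemmas \ref{Charts} and \ref{SmoothTruncation}, it factors through a smooth variety $Y_2$. Then $Y_2$ is a model mapping to both $Y$ and $Y_1$.
\end{proof}

The case $D = \Spec k$ is Theorem B.

\section{The trace}\label{Trace}

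Let $X_0$ be a smooth variety, and let $C_0 \to X_0$ be the projectivization of a vector bundle of rank $2$. For $T$ over $X_0$, write $\pi: C_T \to T$ for the base change. The goal of this section is the following result.

\begin{thm}\label{TraceThm}
For quasi-projective $X$ over $X_0$ there are $\LO^*(X)$-linear maps
\[
\tr: \LO^*(C_X) \to \LO^{*-1}(X).
\]
They commute with pullback in $X$, and they equal $\pi_*$ when $X$ is smooth.
\end{thm}

\subsection{Background}

For smooth $Y$, Levine's theorem identifies $\Omega^*(Y)$ with $\MGL^{2*,*}(Y)$, compatibly with pullbacks, products and pushforwards \cite{Le, Ho}. For closed $Z \subset Y$ we put $\Omega^n_Z(Y) := \MGL^{2n,n}_Z(Y)$. This is a Borel--Moore homology group of $Z$. Besides the usual operations with supports, we use the following.
\begin{enumerate}[(M1)]
\item The localization sequence
\[
\MGL^{2n-1,n}(Y \setminus Z) \xrightarrow{\partial} \Omega^n_Z(Y) \to \Omega^n(Y) \to \Omega^n(Y \setminus Z) \to 0
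\]
is exact. So is $\Omega^n_{Z'}(Y) \to \Omega^n_Z(Y) \to \Omega^n_{Z \setminus Z'}(Y \setminus Z')$ for closed $Z' \subset Z$.
\item For a function field $K$ over $k$ we have $\MGL^{2*,*}(K) = \Laz^*$. The map $\Laz^{n-1} \otimes K^\times \to \MGL^{2n-1,n}(K)$, written $\lambda \otimes u \mapsto \lambda[u]$, is surjective \cite{Le, DL, Ho}. Up to a universal sign, the residue of $\lambda[u]$ along a prime divisor is $\mathrm{ord}(u)\lambda$.
\item Local complete intersection (lci) morphisms $g$ of classical quasi-projective schemes have Gysin pullbacks $g^!$ on Borel--Moore homology. They are functorial, compatible with external products, and commute with proper pushforward in Tor-independent squares. If $g$ is a Tor-independent base change of a map $\tilde g$ of smooth varieties to a closed subscheme, then $g^!$ is $\tilde g^*$ with supports \cite{DJK}.
\end{enumerate}

We may treat the components of $X$ separately, so assume that $X$ is connected, and put $C = C_X$. In this section $f: C \to Y$ always denotes a map to a connected smooth variety that is \emph{nonconstant on every fibre} $C_x$. Such maps suffice to compute $\LO^*(C)$, because any $Y$ can be replaced by a component of $Y \times C_0$.

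A closed subset $Z \subset Y$ is \emph{good} if it contains none of the curves $f(C_x)$. Finite unions of good subsets are good. We put
\[
\Omega^*_\good(Y) := \colim_{Z \text{ good}} \Omega^*_Z(Y).
\]

If $Z$ is good and $\Lc$ is ample on $Y$, then for all $a \gg 0$ some good divisor of $\Lc^a$ contains $Z$. Indeed, fix $N > \dim X$. For $a \gg 0$, a finite-dimensional space of sections of $\Lc^a$ vanishing on $Z$ separates any $N$ points of $Y \setminus Z$. Vanishing on a given curve $f(C_x)$ then has codimension at least $N$ in this space, so a general section vanishes on none of the curves.

We say that $f$ \emph{extends} if there are a smooth variety $M$, a map $X \to M$ over $X_0$, and a map $f_M: C_M \to Y$ restricting to $f$. This is the case if $H^1(C_x; f^*T_Y) = 0$ for all $x$. For then the derived scheme of maps from the fibres of $C_0$ to $Y$ is smooth along the image of $X$, and near that image it is the classical quasi-projective Hom scheme.

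\subsection{Classes with good support}

Even when $f$ does not extend, its restriction to a neighbourhood of a finite subscheme does. This is enough to push forward the classes with good support.

\begin{lem}\label{Transfer}
There are $\Laz$-linear maps $t: \Omega^*_\good(Y) \to \LO^{*-1}(X)$, commuting with pullback in $X$, with the following properties.
\begin{enumerate}[(1)]
\item If $u: Y_1 \to Y$ is a map under $C$, then $t(u^*\alpha) = t(\alpha)$.
\item If $f$ extends to $f_M$, then $t(\alpha)$ is the pullback of $\pi_*f_M^*\alpha \in \Omega^*(M)$. In particular, it depends only on the image of $\alpha$ in $\Omega^*(Y)$.
\item If $\alpha$ has support disjoint from $f(C)$, then $t(\alpha) = 0$.
\item Given a map from $X$ to a smooth variety $Y_2$ and $\beta \in \Omega^*(Y_2)$, the map $t$ for $C \to Y \times Y_2$ satisfies $t(\alpha \times \beta) = t(\alpha) \cdot \beta|_X$.
\end{enumerate}
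\end{lem}
\begin{proof}
Let $H_1, \dots, H_r$ be good effective divisors, cut out by sections $s_i$. The preimage $f^{-1}H_i$ is finite and flat over $X$, of some degree $d_i$. Let $B$ be the scheme over $X_0$ that parametrizes
\begin{itemize}
\item relative effective divisors $\Delta_i$ of degree $d_i$ on $C_0$, with canonical sections $\delta_i$ and with sum $\Delta$;
\item a map $g: 2\Delta \to Y$;
\item isomorphisms $\epsilon_i: \Oc(\Delta_i)|_{2\Delta} \to g^*\Oc(H_i)$.
\end{itemize}
Since $Y$ is smooth and $2\Delta$ is finite and flat, $B$ is a smooth variety, and it represents this functor on derived schemes as well. The expressions $g^*s_i - \epsilon_i(\delta_i)$ form a section of the vector bundle $\bigoplus_i \pi_*g^*\Oc(H_i)$ on $B$. Let $M(H_1, \dots, H_r)$ be the derived zero locus of this section. Taking $\Delta_i = f^{-1}H_i$ and $g = f|_{2\Delta}$ gives a canonical map $X \to M(H_1, \dots, H_r)$.

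We claim that the section is transversal, so that $M(H_1, \dots, H_r)$ is a smooth variety. At a geometric point of the zero locus, extend $g$ and the $\epsilon_i$ to the formal neighbourhood of $\Delta$ in the fibre, and put $\delta = \prod \delta_i$. Varying $\epsilon_i$ produces all multiples of $\delta_i$ in the $i$th summand. Now vary $\delta_i$ in a direction $\eta \in H^0(\Oc_{\Delta_i}(\Delta_i))$, keeping the extensions of $g$ and the $\epsilon_j$ fixed. As $g^*s_j - \epsilon_j(\delta_j)$ is divisible by $\delta^2$, this produces $-\epsilon_i(\eta)$ in the $i$th summand, up to multiples of $\delta$ in all summands. So the differential is surjective.

Let $M$ be a smooth variety mapping to $M(H_1, \dots, H_r)$. \'Etale locally on $C_M$, the map $g$ extends from $2\Delta$ to a map $\tilde g$ on a neighbourhood. Then $\tilde g^*s_i$ is a unit multiple of $\delta_i$ near $\Delta$. Thus $\Delta_i \to H_i$ is locally a Tor-independent base change of the map $\tilde g$ of smooth schemes, and in particular it is lci.

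For a single divisor $H$ and $M = M(H)$, define $t_H$ as the composite
\[
\Omega^n_H(Y) \xrightarrow{g^!} \Omega^n_\Delta(C_M) \xrightarrow{\pi_*} \Omega^{n-1}(M) \to \LO^{n-1}(X).
\]
By (M3), we get the same map from any smooth variety $M$ through which $X \to M(H)$ factors. Compatibility with pullback in $X$ is clear.

For two divisors, $M(H_1,H_2)$ maps under $X$ to both $M(H_1)$ and $M(H_1+H_2)$. Over $M(H_1,H_2)$, the map $\Delta_1 \to H_1$ is a Tor-independent base change of $\Delta \to H_1+H_2$, as one sees using $\tilde g$. Hence $t_{H_1+H_2}$ extends $t_{H_1}$. Since good divisors are cofinal among good subsets, the $t_H$ assemble to a map $t$.

Property (1) follows from the map $M(u^{-1}H) \to M(H)$ and the functoriality of Gysin maps. For (2), shrink $M$ so that $H$ is good for $f_M$. Then $f_M$ gives a map $M \to M(H)$, and $g^! = f_M^*$. For (3), remove from $M(H)$ the image of the preimage under $g$ of the support. This is a closed set that misses $X$. For (4), use the map $M(H) \times Y_2 \to M(H \times Y_2)$.
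\end{proof}

\subsection{Moving to good position}

Suppose now that $Y$ is projective of dimension $m \geq 1$. For a finite map $p: Y \to \Pb^m$, put $\Gamma = Y \times_{\Pb^m} Y$. Let $R \subset \Gamma$ be the closed subset obtained by removing the points $(y,y)$ at which $p$ is \'etale. For closed $Z \subset Y$, put $R(Z) := \pr_2(R \cap (Z \times Y))$. Then $p^{-1}p(Z) = Z \cup R(Z)$.

\begin{lem}\label{Moving}
For every closed $Z \neq Y$ there is a finite $p$ such that $R(Z)$ is good.
\end{lem}
\begin{proof}
Fix $N > \dim X + 1$, a very ample $\Lc$, and $a \geq N(m+1)$. The sections of $\Lc^a$ then restrict surjectively to every subscheme of length at most $N(m+1)$. Let $\Sigma$ be the space of $(m+1)$-tuples of sections without a common zero. Each point of $\Sigma$ defines a finite map $p$.

The pairs $(x,p)$ with $f(C_x) \subset R(Z)$ form a closed subset of $tX \times \Sigma$. It suffices to show that its fibre over each geometric point $x$ has codimension at least $N-1$ in $\Sigma$. A general $k$-point of $\Sigma$ will then do.

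Fix $N^2$ distinct points on $f(C_x)$. For any $p$, some $N$ of them, say $y_1, \dots, y_N$, have either the same image or pairwise distinct images. The first possibility is a condition of codimension $m(N-1)$.

In the second case, if $f(C_x) \subset R(Z)$, there are $z_j \in Z$ with $(z_j,y_j) \in R$. The sets $\{y_j,z_j\}$ are pairwise disjoint, since their images differ. If $z_j \neq y_j$, then $p(z_j) = p(y_j)$ imposes $m$ conditions, while $z_j$ varies in dimension at most $m-1$. If $z_j = y_j$, then $p$ ramifies at $y_j$, which is one condition on the $1$-jets at $y_j$. By the choice of $a$, the conditions for different $j$ are independent. So this case has codimension at least $N$.
\end{proof}

\begin{prop}\label{Descent}
Let $Y$ be projective, and let $I \subset \Omega^*(Y)$ be the image of $\Omega^*_\good(Y)$. Then $\Omega^*(Y) = \Laz \cdot 1 \oplus I$, and $t$ factors through $I$.
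\end{prop}
\begin{proof}
For a finite $p$, let $\gamma \in \Omega^m_\Gamma(Y \times Y)$ be the pullback of the diagonal class of $\Pb^m$. Away from $R$ it equals the diagonal class of $Y$. By (M1), the difference of the two comes from some $\rho \in \Omega^m_R(Y \times Y)$. For closed $Z$, define
\[
\rho_*: \Omega^*_Z(Y) \to \Omega^*_{R(Z)}(Y), \qquad \rho_*\alpha := \pr_{2*}(\rho \cdot \pr_1^*\alpha).
\]
This is compatible with enlarging $Z$. The correspondence $\gamma$ acts as $p^*p_*$, so for $\alpha \in \Omega^*_Z(Y)$ we have
\begin{equation}\label{Residual}
p^*p_*\alpha = \alpha + \rho_*\alpha \quad \text{in } \Omega^*_{Z \cup R(Z)}(Y).
\end{equation}

\emph{The decomposition.} By (M1) and (M2), $\Omega^*(Y)$ is the direct sum of $\Laz \cdot 1$ and the classes supported on proper closed subsets. Let $\alpha$ be supported on $Z \neq Y$, and choose $p$ as in Lemma \ref{Moving}. Then $\rho_*\alpha \in I$. The class $p_*\alpha$ vanishes generically, so it is a multiple of $c_1(\Oc(1))$. By the formal group law, $c_1(p^*\Oc(1))$ lies in the ideal generated by $c_1(p^*\Oc(a))$ and $c_1(p^*\Oc(a+1))$. For large $a$ these two classes have good supports. Since $I$ is an ideal, \eqref{Residual} gives $\alpha \in I$.

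It remains to show that $t(\alpha) = 0$ whenever $H$ is a good divisor and $\alpha \in \Omega^n_H(Y)$ maps to zero in $\Omega^n(Y)$. We first treat two special cases.

\emph{Case 1: $\alpha$ maps to zero in $\Omega^n_Z(Y)$ for some closed $Z$ with $H \subset Z \neq Y$.} Choose $p$ such that $R(Z)$ is good. Apply \eqref{Residual} with support $H$. All terms have good support, because $R(H) \subset R(Z)$. The class $\rho_*\alpha$ vanishes in $\Omega^n_{R(Z)}(Y)$, so $t(\rho_*\alpha) = 0$. The set $p(H)$ is good for $pf$, the map $pf$ extends, and $p_*\alpha$ vanishes in $\Omega^n(\Pb^m)$. So Lemma \ref{Transfer}(1),(2) gives $t(p^*p_*\alpha) = t(p_*\alpha) = 0$. Hence $t(\alpha) = 0$.

\emph{Case 2: $\alpha = \partial[u]$ for a unit $u$ on $Y \setminus H$.} Write $u = s_0/s_\infty$, where $s_0$ and $s_\infty$ are sections of one line bundle $\Lc$ and vanish only on $H$. Choose an embedding $Y \subset \Pb^a \times \Pb^b$ along which $\Oc(1,-1)$ restricts to $\Lc$. Let $Y_1$ be the total space of $\Oc(1,-1)^{\oplus 2}$. The pair $(s_0,s_\infty)$ defines a map $v: Y \to Y_1$.

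On $Y_1$ there are two tautological sections $\sigma_0$ and $\sigma_\infty$. The divisor $\sigma_0\sigma_\infty = 0$ is good for $vf$, and $\alpha$ is the image of $v^*\partial[\sigma_0/\sigma_\infty]$. The class $\partial[\sigma_0/\sigma_\infty]$ vanishes in $\Omega^*(Y_1)$. Moreover $vf$ extends: the tangent bundle of $Y_1$ is an extension of a globally generated bundle by $\Oc(1,-1)^{\oplus 2}$, and $\Lc$ has nonnegative degree on every $C_x$. Again Lemma \ref{Transfer}(1),(2) gives $t(\alpha) = 0$.

\emph{The general case.} By (M1), $\alpha = \partial\xi$ with $\xi \in \MGL^{2n-1,n}(Y \setminus H)$. By (M2), the generic value of $\xi$ is a sum $\sum \lambda_i[u_i]$, where we may take the $\lambda_i$ to be distinct members of a basis of the free abelian group $\Laz^{n-1}$. The residues of $\xi$ along the prime divisors of $Y \setminus H$ vanish. Hence each $u_i$ is a unit on $Y \setminus H$. The class $\xi - \sum\lambda_i[u_i]$ vanishes on some nonempty open set, so Case 1 applies to $\alpha - \sum \lambda_i\partial[u_i]$. Case 2 takes care of the remaining terms.
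\end{proof}

\begin{proof}[Proof of Theorem \ref{TraceThm}]
For projective $Y$, $\lambda \in \Laz$ and $\alpha \in I$, put
\[
\tr_Y(\lambda + \alpha) := \lambda \cdot \pi_*(1)|_X + t(\alpha),
\]
where $\pi_*(1) \in \Omega^{-1}(X_0)$. This is well defined by Proposition \ref{Descent}. It is compatible with maps of projective varieties under $C$ by Lemma \ref{Transfer}(1).

For general $Y$, choose a smooth projective compactification $\bar Y$. By (M1) and Lemma \ref{Transfer}(3), $\tr_{\bar Y}$ factors through $\Omega^*(Y)$. Any map $Y_1 \to Y$ extends to a map $\bar Y_1 \to \bar Y$ for a suitable $\bar Y_1$, and any two compactifications are dominated by a third. So the resulting maps $\tr_Y$ are independent of choices and compatible with each other. They define $\tr$, which commutes with pullback in $X$ because $t$ does.

If $X$ is smooth, take for $Y$ a compactification of $C$. Lemma \ref{Transfer}(2) then shows that $\tr = \pi_*$.

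For linearity, write a class on $C$ as the pullback of some $\lambda + \alpha$, and multiply it by the pullback of $\beta \in \Omega^*(Y_2)$, with $Y_2$ projective. The term $\alpha\beta$ is covered by Lemma \ref{Transfer}(4). The term $\lambda\beta$ is pulled back from the smooth base $X_0 \times Y_2$, where $\tr = \pi_*$ and the projection formula applies.
\end{proof}

\section{The comparison}\label{Comparison}

Write $\theta: \LO^* \to \Omega^*$ for the natural map. It is an isomorphism on smooth varieties.

\subsection{Pushforwards}

\begin{prop}\label{Closed}
Quasi-smooth closed immersions $i: V \to W$ of quasi-projective schemes have pushforwards $i_*: \LO^*(V) \to \LO^*(W)$. They are functorial, satisfy base change and the projection formula, and commute with $\theta$.
\end{prop}
\begin{proof}
Let $\phi: V \to D$ be a map to a smooth variety, and let $\alpha \in \Omega^*(D)$. The pair $(i,\phi)$ is a point of $S_D(W)$. By Theorem \ref{Models} it has a model, consisting of $W \to Y$, $i_Y: V_Y \to Y$ and $\phi_Y: V_Y \to D$. We define $i_*(\phi^*\alpha)$ to be the image in $\LO^*(W)$ of
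\[
i_{Y*}\phi_Y^*\alpha \in \Omega^*(Y).
\]
By base change in $\Omega^*$, this image is unchanged along morphisms of models. So it is independent of the model. Given a map $D_1 \to D$ of smooth varieties under $V$, a model for $D_1$ yields one for $D$. Thus $i_*$ is well defined on the colimit. It commutes with $\theta$ by construction.

Base change holds because a model for $W$ is also a model for any $W_1 \to W$. For the projection formula with a class pulled back along $W \to Y_2$, use the model $Y \times Y_2$.

For functoriality, let $j: U \to V$ be another quasi-smooth closed immersion, and let $\phi: U \to D$. Choose a model $U_Z \subset Z$ of $(j,\phi)$. Then choose a model $V_Y \subset Y$ of the pair formed by $i$ and $V \to Z$. Now $U_Z \times_Z V_Y \subset Y$ is a model of $(ij,\phi)$, and $(ij)_* = i_*j_*$ follows from base change and functoriality in $\Omega^*$.
\end{proof}

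\begin{prop}\label{PBF}
For quasi-projective $X$, the $\LO^*(X)$-module $\LO^*(\Pb^N \times X)$ is free on $1, h, \dots, h^N$, where $h = c_1(\Oc(1))$.
\end{prop}
\begin{proof}
There is a birational map $q: Q \to \Pb^N$ from a tower $Q$ of projectivized rank $2$ bundles over $\Spec k$. One constructs it by induction, using that the blow-up of $\Pb^N$ in a point is such a bundle over $\Pb^{N-1}$. The class $q_*1$ differs from $1$ by a nilpotent, so it is a unit. Define
\[
\tr: \LO^*(\Pb^N \times X) \to \LO^{*-N}(X)
\]
by sending $\beta$ to the iterated trace of $q^*((q_*1)^{-1}\beta)$ along the tower $Q \times X \to X$. By Theorem \ref{TraceThm}, this map is linear and natural in $X$, and it is the usual pushforward for smooth $X$. In particular $\tr(h^j) = [\Pb^{N-j}]$ for $j \leq N$, and $\tr(h^j) = 0$ for $j > N$. The matrix $(\tr(h^{i+j}))_{0 \leq i,j \leq N}$ is therefore invertible, and so the $h^j$ are independent.

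To see that they span, let $\delta: \Pb^N \times X \to \Pb^N \times \Pb^N \times X$ be the diagonal. By base change, $\delta_*1$ is the pullback of the diagonal class $\sum a_{ij}h_1^ih_2^j$ of $\Pb^N \times \Pb^N$, where $a_{ij} \in \Laz$. For $\beta \in \LO^*(\Pb^N \times X)$, the projection formula gives
\[
\pr_2^*\beta \cdot \delta_*1 = \delta_*\beta = \pr_1^*\beta \cdot \delta_*1.
\]
Take the trace along the first factor. Since $\tr(\delta_*1) = 1$, we get $\beta = \sum a_{ij}\,\tr(h^i\beta)\,h^j$.
\end{proof}

For a product $P$ of projective spaces, iteration gives $\tr_P: \LO^*(P \times X) \to \LO^*(X)$. By Proposition \ref{PBF}, it is determined by linearity and its values on monomials in the hyperplane classes. Checking on these monomials, we see that $\tr_P$ does not depend on the order of the factors, that it commutes with $\theta$, and that
\begin{equation}\label{Exchange}
\tr_P \circ (1 \times i)_* = i_* \circ \tr_P
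\end{equation}
for every quasi-smooth closed immersion $i$.

If $s: X \to P \times X$ is a section, then $s_*\beta = s_*1 \cdot \pr^*\beta$, and $s_*1$ is pulled back from the diagonal class of $P \times P$. Hence
\begin{equation}\label{Section}
\tr_P \circ s_* = \mathrm{id}.
\end{equation}

\begin{prop}\label{Pushforward}
Projective quasi-smooth morphisms of quasi-projective schemes have pushforwards on $\LO^*$. They are $\Laz$-linear and functorial, satisfy base change, and commute with $\theta$.
\end{prop}
\begin{proof}
Factor $f: V \to X$ through a closed immersion $i: V \to P \times X$, which is automatically quasi-smooth, and put $f_* := \tr_P \circ i_*$.

Let $i': V \to P' \times X$ be a second factorization. The joint immersion $V \to P' \times P \times X$ is $(1 \times i) \circ s$ for a section $s: V \to P' \times V$. By \eqref{Exchange} and \eqref{Section}, it defines the same pushforward as $i$. By symmetry, it also defines the same pushforward as $i'$.

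If $g: U \to V$ factors through $j: U \to P' \times V$, then \eqref{Exchange} gives
\[
f_*g_* = \tr_P \, i_* \, \tr_{P'} \, j_* = \tr_{P' \times P}\,((1 \times i)j)_* = (fg)_*.
\]
The remaining properties hold for $i_*$ and for $\tr_P$ separately.
\end{proof}

\subsection{Proof of Theorem A}

Let $\mathcal{M}^*(X)$ be the $\Laz$-module generated by the cycles $[V \to X]$, with $V \to X$ projective and quasi-smooth, subject only to disjoint unions being sums. The ring $\Omega^*(X)$ is a quotient of $\mathcal{M}^*(X)$.

Its relations form the cohomological part of a bivariant ideal, see \cite{An1} and \cite[\S 3.1]{An3}. This ideal is generated by the relation $[0] - [\infty]$ on $\Pb^1$, by the relations among first Chern classes that impose the formal group law, and by the strict normal crossing relations. The Chern class relations come from smooth varieties, because line bundles are pulled back from products of projective spaces. The last relations live on strict normal crossing divisors in smooth varieties.

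All that matters to us is the shape of these generators. Each is a sum $r = \sum \lambda_i[D_i \to D]$, where $D$ is classical and quasi-projective, $\lambda_i \in \Laz$, and the $D_i$ are quasi-smooth over $k$ and projective over $D$. The generated ideal is spanned by the results of pulling back such an $r$, multiplying by cycles on either side, and pushing forward. Carrying out these operations, one finds that the kernel of $\mathcal{M}^*(X) \to \Omega^*(X)$ is spanned by the elements
\[
r_U := \sum \lambda_i\,[U \times_D D_i \to X],
\]
where $U \to D \times X$ is quasi-smooth and $U \to X$ is projective.

Define an $\Laz$-linear map $\psi: \mathcal{M}^*(X) \to \LO^*(X)$ by sending $[f: V \to X]$ to $f_*1$. By Proposition \ref{Pushforward}, $\psi$ commutes with pullbacks and pushforwards, and $\theta\psi$ is the quotient map. In particular, $\psi$ kills all relations when $X$ is smooth.

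We claim that $\psi(r_U) = 0$ for every $X$. Embed $U$ into $W := \Pb^N \times X$ as a closed subscheme over $X$. Since $W \to X$ is smooth, $U \to D \times W$ is quasi-smooth, so $U \in S_D(W)$. By Theorem \ref{Models}, $U$ is pulled back from some $U_Y \in S_D(Y)$ with $Y$ smooth. The element $r_U \in \mathcal{M}^*(X)$ is obtained from the relation $r_{U_Y} \in \mathcal{M}^*(Y)$ by pulling back to $W$ and pushing forward to $X$. Since $\psi(r_{U_Y}) = 0$, the claim follows.

Thus $\psi$ descends to $\Omega^*(X)$, and $\theta\psi = \mathrm{id}$. The other composite $\psi\theta$ commutes with pullbacks and is the identity on smooth varieties. Every element of $\LO^*(X)$ is pulled back from a smooth variety, so $\psi\theta = \mathrm{id}$. This proves the statement for cobordism. The statement for Chow rings follows by applying $\Zb \otimes_\Laz -$, which commutes with colimits. \qed

\section{Consequences and an example}\label{Consequences}

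\begin{cor}\label{Structure}
Let $X$ be a quasi-projective derived scheme of dimension $d$.
\begin{enumerate}[(1)]
\item We have $\CH^0(X) = H^0(X;\Zb)$, and $c_1: \Pic(X) \to \CH^1(X)$ is an isomorphism.
\item The $\Laz$-module $\Omega^*(X)$ is generated in degrees $0, \dots, d$. Hence $\CH^n(X) = 0$ for $n < 0$ and for $n > d$.
\item The restriction $\Omega^*(X) \to \Omega^*(\tau_{\leq d}X)$ is an isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The claim about $\CH^0$ is immediate from Theorem A. For $\CH^1$, we must show that $\colim \Pic(Y) \to \Pic(X)$ is bijective. It is surjective because every line bundle on $X$ is a difference of two globally generated ones. Suppose that a line bundle on $Y$ becomes trivial on $X$. Then $X \to Y$ lifts to the complement of its zero section, which is a smooth variety on which the bundle is trivial. So the map is injective.

(2) Let $X \to Y$ be a map to a smooth variety. We have $\Omega^n(Y) = 0$ for $n > \dim Y$. So, by the graded Nakayama lemma, any lifts of homogeneous generators of $\CH^*(Y)$ generate $\Omega^*(Y)$ over $\Laz$. By Chow's moving lemma \cite{Ro}, the generators of codimension greater than $d$ can be chosen to be subvarieties disjoint from the closure of the image of $X$. Resolutions of these subvarieties give lifts that pull back to zero on $X$.

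(3) This follows from Theorem A and the second bijection in \eqref{Postnikov}.
\end{proof}

The next statement is a formal consequence of Theorem A, given that the colimit may be computed in sets.

\begin{cor}
Every natural transformation $\Omega^a \to \Omega^b$ of set-valued functors on smooth varieties extends uniquely to quasi-projective derived schemes. If $\Omega^* \to A^*$ is a natural transformation that is surjective on smooth varieties, then the image of $\Omega^*(X)$ consists exactly of the classes in $A^*(X)$ that are pulled back from smooth varieties.
\end{cor}

Taking $A^n = H^{2n}(-;\Zb(n))$ gives the description, announced in the introduction, of the classes for which the motivic Steenrod problem of \cite{AS} has a solution in characteristic $0$.

Finally, we show that the ample line bundle must exist on $X$ itself, and not merely on its truncation. Let $k$ be algebraically closed, let $n \geq 4$, and let $X$ be one of the derived schemes of \cite{An2}. It is a smooth deformation over $k \oplus k[n-3]$ of a hypersurface of degree $n+1$ in $\Pb^n$, and $\Pic(X) = 0$.

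A $k$-point of $tX$ extends to a section $V \to X$ of the structure map, and this section is a quasi-smooth closed immersion supported at one point. On the other hand, any map from $X$ to a smooth variety $Y \subset \Pb^N$ pulls $\Oc(1)$ back to the trivial bundle, so its image is a single point. A closed subscheme pulled back from $Y$ is therefore either empty or supported on all of $X$. Thus Theorem B fails for $V \subset X$.

The proof of Corollary \ref{Structure}(2), applied to this zero-dimensional image, also shows that $\LO^*(X)$ is generated by $1$ as an $\Laz$-module. Hence no element of $\LO^*(X)$ restricts to the class of a point on $tX$, although the cycle $[V \to X]$ does. So Theorem A fails for $X$ as well, for any extension of $\Omega^*$ in which quasi-smooth subschemes have classes compatible with pullback.

\end{document}
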